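\documentclass{llncs}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,tikz}
\DeclareMathOperator{\alt}{alt}

\title{Split Complexity One Suffices\\ for Simple 4-Modal Digraphs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}

\begin{document}
\maketitle

\begin{abstract}
A \emph{planar confluent orthogonal drawing (PCOD)} routes each edge of a plane digraph as an orthogonal polyline that leaves its tail vertically and enters its head horizontally. Only first or last segments may be shared. The drawing has \emph{split complexity} at most $k$ if no edge has more than $2k+1$ bends. We prove that every simple 4-modal plane digraph, with 2-cycles allowed, has a PCOD of split complexity one, which can be found in linear time. The bound is optimal and answers a question of Cornelsen and Diatzko. More generally, we characterize for every $k$ the plane multigraphs that have a PCOD of split complexity at most $k$. For a given embedding, we minimize the split complexity in near-linear time and the number of bends in polynomial time. Both quantities can also be minimized in polynomial time for upward and quasi-upward PCODs.

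\keywords{directed plane graphs, L-drawings, curve complexity, segment contact representations, bend minimization}
\end{abstract}

\section{Introduction}

A \emph{plane digraph} comes with a rotation system and an outer face, and all drawings in this paper respect both. Two consecutive edges around a vertex form a \emph{switch} if both enter or both leave it, and an \emph{alternation} otherwise. The digraph is \emph{$k$-modal} if no vertex has more than $k$ alternations. It is \emph{simple} if it has no loops and no \emph{parallel edges}, i.e., edges with the same tail and the same head. Thus a simple digraph may contain 2-cycles.

Cornelsen and Diatzko~\cite{cd} introduced \emph{planar confluent orthogonal drawings (PCODs)}. Vertices are points, no two on a horizontal or vertical line. An edge is an orthogonal polyline whose first segment is vertical and whose last segment is horizontal. Edges with a common tail may overlap in their first segments, and edges with a common head in their last segments. There are no other intersections away from common end vertices, and bends are distinct points. An edge with $2k+1$ bends has \emph{split complexity} $k$, and the split complexity of a drawing is the maximum over its edges. A PCOD is \emph{quasi-upward} if every edge leaves its tail to the top, and \emph{upward} if moreover no edge ever moves down.

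Exactly the 4-modal plane digraphs have a PCOD. Cornelsen and Diatzko showed that split complexity two always suffices, and that a loop or a pair of parallel edges can make it necessary. They achieved split complexity one for irreducible triangulations and asked whether this is possible for all simple 4-modal digraphs. They also asked whether split complexity and number of bends can be minimized efficiently, in general and in the two upward styles.

PCODs of split complexity zero are the planar \emph{L-drawings}~\cite{ldraw,chaplick}. Chaplick et al.~\cite{chaplick} gave a 4-modal octahedron without such a drawing and proved that testing is NP-complete if the embedding may be chosen. For a fixed embedding they gave an integer program, and a linear-time test if the ports of all edges are prescribed as well. Angelini et al.~\cite{bimodal} constructed planar L-drawings of simple 2-modal digraphs without 2-cycles, and could allow 2-cycles when the underlying graph is a planar 3-tree. Upward-planar L-drawings of plane acyclic digraphs can be found in linear time if there is a single source or a single sink; the general case was left open in~\cite{upward}. In the closely related Kandinsky model~\cite{fk}, bend minimization is NP-hard even for a fixed embedding~\cite{bbr}.

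\paragraph{Our Contribution.}
Every simple 4-modal digraph has a PCOD of split complexity one (Theorem~\ref{thm:main}), and every simple 2-modal digraph has a planar L-drawing (Theorem~\ref{thm:bimodal}). Both take linear time. We then describe all PCODs of a plane multigraph by a planar system of difference constraints (Sect.~\ref{sec:label}). This gives a characterization for every value of the split complexity, including zero (Theorem~\ref{thm:char}). In particular, the two configurations found in~\cite{cd} are the only obstructions to split complexity one (Theorem~\ref{thm:multi}). For a plane digraph with $m$ edges, we minimize the split complexity in $O(m\log^2 m)$ time and the number of bends in $O(m^2\log m)$ time (Theorem~\ref{thm:opt}). Both problems are also polynomial for (quasi-)upward PCODs (Theorem~\ref{thm:up}), which settles the case left open in~\cite{upward}.

\section{Preliminaries}

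Let $G$ be a plane digraph with $m\ge1$ edges. We assume that $G$ is connected, since components can be drawn separately and nested afterwards.

Each edge consists of two opposite \emph{darts} $h$ and $\bar h$, one pointing away from each of its ends. Let $h'$ be the counter-clockwise successor of $h$ around its vertex. The \emph{corner} $(h,h')$ lies to the left of $h$. We put $\alt(h)=1$ if it is an alternation and $\alt(h)=0$ if it is a switch. For a face $f$, let $D(f)$ be the set of darts with $f$ on their left, and let $\deg f=|D(f)|$. Then
\begin{equation}\label{eq:face}
 \{h' : h\in D(f)\}=\{\bar h : h\in D(f)\}.
\end{equation}
Every face has an even number of switches. We put $\chi(f)=1$ for inner faces and $\chi(f)=-1$ for the outer face. The bracket $[P]$ is $1$ if $P$ holds and $0$ otherwise. The four sides of a vertex are its \emph{ports}.

\paragraph{Representations.}
We use the confluent orthogonal representations of~\cite{cd}, but record the order of the bends. A \emph{representation} gives each edge a sequence of turns, and each dart $h$ an angle $a(h)\in\mathbb N_0$ for the corner $(h,h')$, in units of $\pi/2$, and a \emph{mark} $b(h)\in\{-1,0,1\}$. Left turns count $+1$ and right turns $-1$. Their sum along $h$ is $\rho(h)=-\rho(\bar h)$. We require the following.
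\begin{description}
\item[(R1)] The angles at each vertex sum to $4$, we have $a(h)\equiv\alt(h)\pmod 2$, and each edge has an odd number of turns.
\item[(R2)] $\sum_{h\in D(f)}(2-a(h)+\rho(h))=4\chi(f)$ for each face $f$.
\item[(R3)] If $b(h)\neq0$, then the first turn along $h$ is $b(h)$. This turn is called \emph{marked}. No turn is marked from both ends of its edge.
\item[(R4)] If $a(h)=0$, then $b(h)=-1$ or $b(h')=1$.
\end{description}
Condition (R4) is the bend-or-end property of the Kandinsky model. The next lemma is essentially from~\cite{cd}; we include its short proof.

\begin{lemma}\label{lem:rep}
The angles and turns of a PCOD, with suitable marks, form a representation. Conversely, every representation is realized by a PCOD, which can be computed in time linear in the number of turns.
\end{lemma}
\begin{proof}
A PCOD satisfies (R1), and (R2) is the rotation formula for its faces. In counter-clockwise order, a port carries first the darts that turn right, by increasing length of their first segment, and then those that turn left, by decreasing length. Marking the first turn of all but the longest one gives (R4). At a bend marked from both ends, two segments would cross. So (R3) holds.

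Conversely, let $h_1,\dots,h_q$ be a maximal counter-clockwise sequence of darts separated by zero angles. By (R4) there is an $\ell$ with $b(h_i)=-1$ for $i<\ell$ and $b(h_i)=1$ for $i>\ell$. Subdivide the first segment of $h_\ell$ by $q-1$ new vertices. Let $h_1,\dots,h_{\ell-1}$ branch off to the right, in this order, and then $h_q,\dots,h_{\ell+1}$ to the left. Each new vertex takes the place of a marked turn; by (R3), no turn is used twice. Each zero angle, together with the reflex side of one marked turn, becomes a right angle, so (R2) is preserved.

After treating all such sequences, we have an orthogonal representation with positive angles. Tamassia's algorithm~\cite{tamassia} realizes it in linear time. By (R1), a suitable rotation makes all edges start vertically and end horizontally. Every edge bends, so no maximal straight segment contains two vertices of $G$. A small perturbation thus makes their coordinates distinct.\qed
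\end{proof}

\paragraph{Segment Contacts.}
We need the following classical result~\cite{hnz,fop}. In this embedding-preserving form it is also the special case of the main theorem of~\cite{bimodal} in which all vertices are sources or sinks: replace each vertex of the L-drawing by the union of its incident segments.

\begin{lemma}\label{lem:seg}
Let $B$ be a simple bipartite plane graph. In linear time one can assign a segment $s(p)$ to each node $p$, horizontal for one color class and vertical for the other, with the following properties. No two segments are collinear. Two segments meet if and only if their nodes are adjacent, and their \emph{contact} is then an end point of at least one of them. The cyclic order of the contacts around each segment and the outer face are those of $B$.
\end{lemma}

\section{Simple Digraphs}

The idea is to give each class of consecutive incoming or outgoing edges a segment of its own.

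\begin{figure}[t]
\centering
\begin{tikzpicture}[scale=.5]
 \begin{scope}[line width=9pt,black!15]
  \draw (-2,2)--(5,2); \draw (-2,-2)--(-2,3.5);
  \draw (-4,-2)--(2,-2); \draw (2,-3.2)--(2,2);
  \draw (3,2)--(3,.4); \draw (4.2,2)--(4.2,3.5);
  \draw (1,2)--(1,3.5); \draw (-2,.9)--(-3.8,.9);
 \end{scope}
 \begin{scope}[thick,rounded corners=2pt]
  \draw (0,0)|-(3,1.8)--(3,.4);
  \draw (0,0)|-(4.2,2)--(4.2,3.5);
  \draw (0,0)|-(1,2.2)--(1,3.5);
  \draw (0,0)-|(-2,.9)--(-3.8,.9);
 \end{scope}
 \fill (0,0) circle (.15) node[below right]{$v$};
 \node at (6,2) {$s(v_1)$}; \node at (-3.3,3) {$s(v_2)$};
 \node at (-3,-2.9) {$s(v_3)$}; \node at (3.3,-2) {$s(v_4)$};
\end{tikzpicture}\hfil
\begin{tikzpicture}[scale=.85,>=latex,inner sep=1pt]
 \fill (0,0) circle (.07);
 \node (h) at (1,0) {$h$}; \node (hm) at (2.2,.6) {$h^-$};
 \node (hp) at (2.2,-.6) {$h^+$};
 \node (g) at (0,1) {$h'$}; \node (gp) at (.7,2.3) {$(h')^+$};
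 \node (gm) at (-.9,2.3) {$(h')^-$};
 \node (op) at (4,.6) {$\bar h^+$}; \node (om) at (4,-.6) {$\bar h^-$};
 \foreach \p/\q in {hm/h,h/hp,hp/hm,gm/g,g/gp,gp/gm,h/g,hm/gp,hp/om,op/hm}
   \draw[->] (\p)--(\q);
\end{tikzpicture}
\caption{Left: routes near a vertex in Theorem~\ref{thm:main}. Right: the network $N_k$ of Sect.~\ref{sec:label} near a switch $(h,h')$.}\label{fig}
\end{figure}

\begin{theorem}\label{thm:main}
Every simple 4-modal plane digraph has a PCOD of split complexity at most one. It can be computed in linear time.
\end{theorem}
\begin{proof}
Divide the edges around each vertex $v$ into four consecutive, possibly empty, classes. The first and third consist of outgoing edges, the second and fourth of incoming edges. Replace $v$ by a 4-cycle $v_1v_2v_3v_4$ that bounds a new inner face, and attach the $i$-th class to $v_i$. In the resulting plane graph $B$, every edge joins a node of odd index to a node of even index. Edges of $G$ join different 4-cycles, and two of them with the same ends in $B$ would be parallel in $G$. Hence $B$ is simple and bipartite.

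Apply Lemma~\ref{lem:seg}, with horizontal segments for the odd indices. The contacts of $s(v_1),\dots,s(v_4)$ with each other are the corners of a rectangle. Since the 4-cycle bounds an inner face, no segment meets the interior of this rectangle. Place $v$ there, with coordinates not used by any segment or other vertex. Connect $v$ to the four sides by axis-parallel \emph{stems}; see Fig.~\ref{fig}.

Let $(u,v)$ be an edge of $G$ that joins $u_i$ to $v_j$ in $B$. Its \emph{route} follows the vertical stem from $u$ to $s(u_i)$, runs along $s(u_i)$ to the contact with $s(v_j)$, runs along $s(v_j)$ to the horizontal stem of $v$, and follows this stem to $v$. It has three bends. Overlaps on stems are allowed, so it remains to separate the routes along the segments.

Consider a segment $s$, say a horizontal one, and one of the two halves into which its stem divides it. List the routes on this half as follows. First come those that turn down at their contact, by increasing distance of the contact from the stem. Then come those that turn up, by decreasing distance. Move them, in this order from bottom to top, onto distinct horizontal tracks very close to $s$, and adjust the lengths of the adjacent vertical pieces. Use different tracks for the two halves. When a route turns down, all routes on lower tracks have already left, and likewise when it turns up. So the routes on $s$ now meet only on the stem. Treat vertical segments in the same way.

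Routes without a common segment do not meet, except at common end vertices. Indeed, a contact is an end point of one of its two segments. The only route that can reach it along that segment is the one of the edge represented by this contact.

Finally, the routes leave $v$ in the order in which their contacts appear on a walk around $s(v_1)\cup\dots\cup s(v_4)$. This is their order in $G$, and the outer face is preserved too. The order of the tracks can be read off the embedding, so the construction takes linear time.\qed
\end{proof}

The bound is optimal, by the octahedron of~\cite{chaplick}. With two classes instead of four, no stems are needed.

\begin{theorem}\label{thm:bimodal}
Every simple 2-modal plane digraph has a planar L-drawing. It can be computed in linear time.
\end{theorem}
\begin{proof}
Split each vertex $v$ into two adjacent nodes $v_{\rm out}$ and $v_{\rm in}$ that carry its outgoing and its incoming edges. This gives a simple bipartite plane graph. Apply Lemma~\ref{lem:seg}, with vertical segments for the nodes $v_{\rm out}$, and place $v$ at the contact of its two segments. Draw an edge $(u,v)$ along $s(u_{\rm out})$ and $s(v_{\rm in})$, with one bend at their contact. Each segment contains exactly one vertex, so edges on a common segment share their tail or their head. As in the previous proof, there are no further intersections and the embedding is preserved.\qed
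\end{proof}

\section{Describing PCODs by Labelings}\label{sec:label}

From now on, $G$ is 4-modal and may have loops and parallel edges. Fix a \emph{reference} PCOD $\Gamma_0$ with $O(1)$ bends per edge, with angles $a_0$ and turn sums $\rho_0$. To obtain one in linear time, subdivide each edge once, apply Theorem~\ref{thm:main}, and regard the new vertices as bends.

We compare other PCODs with $\Gamma_0$. A dart is vertical in all PCODs or horizontal in all of them, so it can only be rotated by a multiple $x(h)\cdot\pi$. This is the familiar passage from planar flows to potentials~\cite{mn}. The new point is that the marks can be expressed in the same way.

A \emph{labeling} gives each dart $h$ three integers $x^-(h),x(h),x^+(h)$ such that
\begin{description}
\item[(L1)] $x^-(h)\le x(h)\le x^+(h)\le x^-(h)+1$,
\item[(L2)] $a_0(h)+2x(h')-2x(h)\ge\alt(h)$,
\item[(L3)] $a_0(h)+2x^+(h')-2x^-(h)\ge2$ if $(h,h')$ is a switch.
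\end{description}
For an edge $e$ with darts $h$ and $\bar h$, we define
\[
 t(h)=2x^+(h)-2x^-(\bar h)-\rho_0(h)\qquad\text{and}\qquad \beta(e)=\max\{t(h),t(\bar h)\}.
\]

\begin{lemma}\label{lem:label}
(a) Every labeling yields a PCOD in which each edge $e$ has $\beta(e)$ bends, in time linear in the number of bends.

(b) Every PCOD yields a labeling such that each edge $e$ has at least $\beta(e)$ bends.

In both cases, a dart $h$ uses the same port as in $\Gamma_0$ if and only if $x(h)$ is even.
\end{lemma}
\begin{proof}
The correspondence is given by
\begin{equation}\label{eq:corr}
\begin{aligned}
 a(h)&=a_0(h)+2x(h')-2x(h), &\quad x^+(h)&=x(h)+[b(h)=1],\\
 \rho(h)&=\rho_0(h)+2x(\bar h)-2x(h), & x^-(h)&=x(h)-[b(h)=-1].
\end{aligned}
\end{equation}
Condition (L1) says that $b(h)$ is well defined. Given the parities, (L2) says that $a(h)\ge0$. The left side of (L3) equals $a(h)+2[b(h')=1]+2[b(h)=-1]$, so (L3) is (R4). Moreover,
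\begin{equation}\label{eq:t}
 t(h)=2[b(h)=1]+2[b(\bar h)=-1]-\rho(h).
\end{equation}
Hence $t(h)$ is odd and $t(h)+t(\bar h)\in\{0,2,4\}$. In particular, $\beta(e)\geq 1$.

A sequence of $n$ turns with sum $\rho(h)$ has $(n+\rho(h))/2$ left turns. Condition (R3) demands $[b(h)=1]+[b(\bar h)=-1]$ distinct left turns along $h$. By~\eqref{eq:t}, there are enough of them if and only if $n\ge t(h)$. Likewise, there are enough right turns if and only if $n\ge t(\bar h)$. So the shortest sequence with sum $\rho(h)$ that satisfies (R3) has length $\beta(e)$.

(a) Define $a,\rho,b$ by~\eqref{eq:corr} and give each edge such a shortest sequence. The parities and the angle sums at the vertices are the same as in $\Gamma_0$. By~\eqref{eq:face}, so are the sums in (R2). Thus Lemma~\ref{lem:rep} gives a PCOD. Rotate it so that the claim on ports holds for one dart. By~\eqref{eq:corr}, it then holds for all darts.

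(b) Take a representation of the PCOD. Consider the plane graph whose nodes are the darts, with a link $hh'$ for each corner and a link $h\bar h$ for each edge. Its faces correspond to the vertices and the faces of $G$. Give the link from $h$ to $h'$ the integer value $(a(h)-a_0(h))/2$, and the link from $h$ to $\bar h$ the integer value $(\rho(h)-\rho_0(h))/2$. In the reverse direction, take the negative. By (R1) and (R2), the values sum to zero around every face, and hence around every cycle. So they are the differences of an integer function $x$. Choose its additive constant so that the claim on ports holds for one dart, and define $x^\pm$ by~\eqref{eq:corr}.\qed
\end{proof}

Thus $G$ has a PCOD of split complexity at most $k$ if and only if it has a labeling with
\begin{description}
\item[(L4)] $t(h)\le2k+1$ for all darts $h$.
\end{description}
Each of (L1)--(L4) bounds the difference of two labels. We collect these constraints in a network $N_k$ with nodes $h^-,h,h^+$ for each dart. An arc from $p$ to $q$ with \emph{gain} $\gamma$ requires that the label of $q$ is at least the label of $p$ plus $\gamma/2$.
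\begin{center}
\begin{tabular}{l@{\qquad}l@{\qquad}l}
 name & arc & gain\\\hline
 & $h^-\to h$ and $h\to h^+$ & $0$\\
 \emph{back arc} & $h^+\to h^-$ & $-2$\\
 \emph{step} & $h\to h'$ & $\alt(h)-a_0(h)$\\
 \emph{jump} (switches only) & $h^-\to(h')^+$ & $2-a_0(h)$\\
 \emph{edge arc} & $h^+\to\bar h^-$ & $-\rho_0(h)-(2k+1)$
\end{tabular}
\end{center}
All gains are even. Therefore an integer solution exists if and only if $N_k$ has no directed cycle of positive gain.

The network is strongly connected and planar; see Fig.~\ref{fig}. Put the node $h$ on its dart close to the vertex, and put $h^-$ and $h^+$ slightly further out, on the left and on the right. The steps form a small circle around the vertex, and the edge arc of $h$ runs along the right side of $h$. At a switch, the jump runs outside the step. The face of $N_k$ between them is to the right of the step and to the left of the jump.

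\section{Multi-Graphs}

Let $H$ be a connected subgraph of $G$ with at least one edge. A corner $W$ of $H$ consists of one or more consecutive corners of $G$. Let $\alpha(W)$ be the number of alternations among them. The \emph{weight} of $W$ is
\[
 w(W)=\begin{cases}\alpha(W)&\text{if }\alpha(W)>0,\\ 2&\text{if }\alpha(W)=0.\end{cases}
\]
The weight $w(F)$ of a face $F$ of $H$ is the total weight of its $\deg F$ corners.

\begin{theorem}\label{thm:char}
Let $k\ge0$. A 4-modal plane digraph $G$ has a PCOD of split complexity at most $k$ if and only if every face $F$ of every connected subgraph $H$ with at least one edge satisfies
\begin{equation}\label{eq:char}
 w(F)\le(2k+3)\deg F-4\chi(F).
\end{equation}
\end{theorem}
\begin{proof}
Suppose that such a PCOD exists, and take a representation of its restriction to $H$. The angle $a(W)$ at a corner $W$ of $H$ is at least $\alpha(W)$, and it is even if $\alpha(W)=0$. Hence $a(W)+2[a(W)=0]\ge w(W)$. If $F$ has $z$ zero angles, then by (R3) and (R4) the darts in $D(F)$ make at least $z$ right turns in total. Now (R2) gives
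\[
 4\chi(F)\le2\deg F-\sum_W a(W)+(2k+1)\deg F-2z\le(2k+3)\deg F-w(F).
\]

Now suppose that there is no such PCOD. Let $Z$ be a closed directed walk of positive gain in $N_k$ with as few arcs as possible. Then $Z$ is a simple cycle. We show that it traces a face that violates~\eqref{eq:char}.

A step or a jump \emph{passes} its corner of $G$. Consider a walk without edge arcs that has $j$ jumps and $r$ back arcs and passes $\alpha$ alternations. If the corners that it passes have total angle $A$ in $\Gamma_0$, then its gain is
\begin{equation}\label{eq:gain}
 \alpha-A+2(j-r).
\end{equation}
Every arc into a node $h^+$, in particular every jump, is followed in $Z$ by a back arc or an edge arc. If $Z$ had no edge arc, it would wind $q\ge0$ times around one vertex, with $j\le r$ and $\alpha\le4q=A$. Its gain would not be positive. So $Z$ has edge arcs. They cut $Z$ into \emph{visits}, each of which leads from a node $g^-$ counter-clockwise around a vertex to a node $h^+$.

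\paragraph{Every visit passes a corner.}
Otherwise $Z$ contains $\bar g^+\to g^-\to g\to g^+\to\bar g^-$ for some dart $g$. This path has gain $-2(2k+1)\le-2$. Replacing it by the back arc of $\bar g$ contradicts the choice of $Z$.

\paragraph{No corner is passed twice.}
Otherwise $Z$ contains both the step and the jump of a switch. The face of $N_k$ between them would then lie on both sides of the simple closed curve $Z$.

\paragraph{$Z$ traces a face.}
Let $H$ consist of the edges of $G$ that have an edge arc in $Z$. It is connected. Suppose that a visit passes the corner before a dart $d$ of $H$ and next the corner after $d$. Since $d$ belongs to $H$, some visit ends in $d^+$ or starts in $d^-$. That visit passes the corner before $d$ as its last corner, or the corner after $d$ as its first. So a corner is passed twice, a contradiction. Hence each visit passes exactly one corner of $H$, and $Z$ follows the boundary of a face $F$ of $H$ once. Its edge arcs are those of the darts $\bar g$ with $g\in D(F)$.

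\paragraph{The gain of $Z$.}
Consider the visit at a corner $W$ of $F$, and let $a_0(W)$ be the angle of $W$ in $\Gamma_0$. In~\eqref{eq:gain} we have $j-r\le1$. If $j-r=1$, then the visit ends with a jump and each of its back arcs follows a jump. It then contains no arc $d\to d^+$. So it contains no step either, since a sequence of steps can only be left by such an arc. Hence $\alpha(W)=0$ in this case. In all cases, the visit has gain at most $w(W)-a_0(W)$. The edge arc of $\bar g$ has gain $\rho_0(g)-(2k+1)$. Applying (R2) to the restriction of $\Gamma_0$ to $H$, we obtain
\begin{align*}
 0&<w(F)-\sum_W a_0(W)+\sum_{g\in D(F)}\rho_0(g)-(2k+1)\deg F\\
  &=w(F)+4\chi(F)-(2k+3)\deg F .
\end{align*}
So $F$ violates~\eqref{eq:char}.\qed
\end{proof}

For $k=0$, this characterizes the plane digraphs with a planar L-drawing. For $k\ge1$, only very short cycles matter. We say that a cycle \emph{encloses} the alternations at its vertices that lie in its interior.

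\begin{theorem}\label{thm:multi}
A 4-modal plane digraph has a PCOD of split complexity at most one if and only if it contains neither
\begin{enumerate}
\item[(i)] a loop that encloses three alternations, nor
\item[(ii)] two parallel edges that enclose eight alternations.
\end{enumerate}
Otherwise, its minimum split complexity is two.
\end{theorem}
\begin{proof}
Write~\eqref{eq:char} as $\sum_W(2k+3-w(W))\ge4\chi(F)$. Each term is at least $2k-1$. A term is odd if and only if $W$ is a switch of $H$, so the sum is even. For $k=2$, the sum is therefore at least $4$, which recovers the upper bound of~\cite{cd}.

For $k=1$, the inequality fails if and only if $F$ is an inner face and the sum is $2$. Then either $\deg F=1$ and the corner has weight $3$, which is (i), or $\deg F=2$ and both corners have weight $4$. In the latter case the corners lie at different vertices, by 4-modality, and both are switches of $H$. This is (ii). Conversely, the interior of a cycle as in (i) or (ii) has sum $2$.\qed
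\end{proof}

\section{Minimizing Split Complexity and Bends}

\begin{theorem}\label{thm:opt}
Let $G$ be a 4-modal plane digraph with $m$ edges.
\begin{enumerate}
\item[(a)] A PCOD of minimum split complexity can be computed in $O(m\log^2m)$ time. In particular, this time suffices to test whether $G$ has a planar L-drawing.
\item[(b)] A PCOD with the fewest bends can be computed in $O(m^2\log m)$ time. The same holds if an upper bound on the split complexity is given.
\end{enumerate}
\end{theorem}
\begin{proof}
(a) Try $k=0,1,2$. If $N_k$ has no cycle of positive gain, then the maximum gains of paths from a fixed node, divided by two, satisfy (L1)--(L4). Single-source shortest paths in a planar network of size $O(m)$, with negative lengths but without negative cycles, can be computed in $O(m\log^2m)$ time~\cite{kmw}. We run this algorithm on the negated gains. If it fails, exceeds its time bound, or returns labels that violate a constraint, then there is no solution for this $k$. Otherwise Lemma~\ref{lem:label} gives the drawing.

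(b) The numbers $t(h)$ and $t(\bar h)$ are odd and their sum is $0$, $2$, or $4$. So the larger one is at least $1$ and the smaller one is at most $1$. Hence
\begin{equation}\label{eq:cost}
 \sum_e\beta(e)=m+2\sum_h\max\Bigl\{0,\frac{t(h)-1}2\Bigr\}.
\end{equation}
For each dart, introduce a variable $y(h)$ with
\[
 y(h)\le x^+(h)\qquad\text{and}\qquad y(h)\le x^-(\bar h)+\frac{\rho_0(h)+1}2 .
\]
The least possible value of $x^+(h)-y(h)$ is the term of $h$ in~\eqref{eq:cost}. So we have to minimize $\sum_h(x^+(h)-y(h))$ subject to $O(m)$ difference constraints with integer bounds, among them (L4) if desired. This linear program is the dual of an uncapacitated min-cost flow problem with total supply $2m$. The successive shortest path algorithm~\cite{amo} finds optimal integer potentials, i.e., optimal labels, in $O(m^2\log m)$ time.\qed
\end{proof}

This does not conflict with the hardness of the Kandinsky model~\cite{bbr}. Our argument depends on the fact that the edge directions fix the parity of every angle and of every number of bends.

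\section{(Quasi-)Upward-Planar Drawings}

By Lemma~\ref{lem:label}, the quasi-upward PCODs correspond to the labelings that satisfy the following condition for the dart $h$ at the tail of each edge.
\begin{description}
\item[(Q)] $x(h)$ is even if $h$ leaves to the top in $\Gamma_0$, and odd otherwise.
\end{description}
For upward PCODs we add, for the same darts,
\begin{description}
\item[(U)] $\rho_0(h)+2x^+(\bar h)-2x(h)\le1$ \ and \ $\rho_0(h)+2x^-(\bar h)-2x(h)\ge-1$.
\end{description}

\begin{lemma}\label{lem:up}
The labeling of an upward PCOD satisfies (Q) and (U). Conversely, a labeling with (Q) and (U) yields an upward PCOD with $\beta(e)\le3$ bends on each edge $e$.
\end{lemma}
\begin{proof}
By~\eqref{eq:corr}, condition (U) says that $\rho(h)=\pm1$ and $b(\bar h)\in\{0,-\rho(h)\}$. An upward edge starts to the top and never points down. So $\rho(h)=\pm1$ and its last turn equals $\rho(h)$, which gives (U).

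Conversely, (U) and~\eqref{eq:t} imply $\beta(e)\le3$. If $\beta(e)=1$, then the edge is upward by (Q). If $\beta(e)=3$, use the turns $\sigma,-\sigma,\rho(h)$ in the proof of Lemma~\ref{lem:label}(a), where $\sigma=b(h)$ if $b(h)\neq0$ and $\sigma=1$ otherwise. They satisfy (R3), and the edge never points down.\qed
\end{proof}

Condition (Q) is not a difference constraint. However, it involves only one label, so we can use the standard min-cut construction for ordered labels~\cite{ishikawa}.

\begin{theorem}\label{thm:up}
For a plane digraph with $m$ edges, a quasi-upward PCOD of minimum split complexity can be computed in $O(m^2)$ time, and one with the fewest bends in $O(m^3)$ time, if one exists. The same holds for upward PCODs. In particular, it can be tested in $O(m^2)$ time whether a plane digraph has an upward-planar L-drawing.
\end{theorem}
\begin{proof}
We first bound the labels. If $G$ has a quasi-upward PCOD, then it is 2-modal. In that case it has one with $O(1)$ bends per edge: at each vertex, choose labels $x$ of absolute value at most $3$ that turn all outgoing edges to the top port and all incoming edges to the left port, and put $x^-=x$ and $x^+=x+1$. For upward PCODs, Lemma~\ref{lem:up} gives such a bound. So for either objective, an optimal drawing has $O(m)$ bends. By~\eqref{eq:corr} and connectivity, its labels differ by $O(m)$. After adding an even constant, they lie in $[-M,M]$ for some fixed $M=O(m)$.

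For each label $\xi$ and each integer $j$ with $-M<j\le M$, create a node for the statement ``$\xi\ge j$''. Identify the statements with $j\le-M$ with a source and those with $j>M$ with a sink. Insert an arc of infinite capacity for each of the following implications:
\begin{itemize}
\item $\xi\ge j+1\Rightarrow\xi\ge j$, for each label $\xi$;
\item $\eta\ge j\Rightarrow\xi\ge j+c$, for each constraint $\xi\ge\eta+c$ in (L1)--(L3) and, where required, in (L4) and (U);
\item $\xi\ge j\Rightarrow\xi\ge j+1$, if (Q) forbids the value $j$ for $\xi$.
\end{itemize}
There are $O(m^2)$ nodes and arcs. The source sides of the finite cuts are exactly the sets of true statements of feasible labelings with values in $[-M,M]$. So a single graph search decides feasibility for a given $k$, and only $O(1)$ values of $k$ have to be tried.

To minimize bends, omit (L4). Each term of the sum over the darts in~\eqref{eq:cost} has the form $\max\{0,\xi-\eta-c\}$. This is the number of integers $j$ for which $\xi\ge j+c$ is true and $\eta\ge j$ is false. Insert a unit arc from the former statement to the latter for each $j$. A minimum cut now gives a labeling with the fewest bends. If a finite cut exists, the minimum has value $O(m)$, so $O(m)$ augmenting paths suffice.\qed
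\end{proof}

One may also prescribe the large angles of an upward-planar embedding. A corner $(h,h')$ is large at a source if $a(h)=4$, and at a sink if $a(h)+\rho(h')-\rho(h)=4$. By~\eqref{eq:corr}, each of these equations fixes the difference of two labels.

Finally, Cornelsen and Diatzko~\cite{cd} turn a planar L-drawing of a 2-modal digraph into a quasi-upward PCOD of split complexity at most one. They exclude 2-cycles only to obtain the L-drawing. By Theorem~\ref{thm:bimodal}, their result therefore holds for all simple 2-modal plane digraphs.

\section{Conclusion and Future Work}

Three bends per edge suffice for all simple 4-modal plane digraphs, and five are needed only in the presence of one of two small obstructions. For a given embedding, split complexity and number of bends can be minimized in polynomial time in all three drawing styles. Without an embedding this is NP-hard. For general PCODs, this follows from~\cite{chaplick}. For the two upward styles, it follows from the hardness of upward planarity testing~\cite{gt}, because a digraph is upward-planar if and only if subdividing each edge once gives a digraph with an upward-planar L-drawing~\cite{cd}.

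We do not know whether a plane digraph can be tested for a planar L-drawing in linear time, or for an upward-planar L-drawing in near-linear time. It would also be interesting to determine how many edges of a simple 4-modal digraph need three bends in the worst case.

\end{document}
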